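\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Best constants in the Kadets 1/4 theorem for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find both best constants in the $L^p$ Marcinkiewicz--Zygmund inequality for perturbed roots of unity, for all $1<p<\infty$ and all sizes of the perturbation for which the inequality holds uniformly in the degree. We also obtain the exact asymptotics of the lower constant at the critical perturbation, and its order of magnitude beyond it. As a consequence, the optimal Riesz bounds in the classical Kadets 1/4 theorem are $1\pm\sin 2\pi\delta$.
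\end{abstract}

\maketitle

\section{Introduction}

By a theorem of J. Marcinkiewicz and A. Zygmund \cite{MZ37}, the $L^p$ mean over the unit circle of a polynomial of degree at most $n$ is comparable, for $1<p<\infty$, to its $L^p$ mean over the roots of unity $\omega_{nj}=e^{2\pi ij/(n+1)}$. We ask how much of this equivalence is lost when the points are moved. For $0\le\delta<1/2$, let $A_n=A_n(p,\delta)$ be the largest and $B_n=B_n(p,\delta)$ the smallest number such that
\begin{equation}\label{MZ}
A_n\int_0^{2\pi}|P(e^{i\theta})|^p\,\frac{d\theta}{2\pi}
\le\frac1{n+1}\sum_{j=0}^n|P(z_{nj})|^p
\le B_n\int_0^{2\pi}|P(e^{i\theta})|^p\,\frac{d\theta}{2\pi}
\end{equation}
for all holomorphic polynomials $P$ of degree at most $n$ and all $z_{nj}\in\T$ with $|\arg(z_{nj}\overline{\omega_{nj}})|\le2\pi\delta/(n+1)$. Throughout the paper,
\[
1<p<\infty,\qquad p'=\frac p{p-1},\qquad q=\max(p,p'),\qquad m_p=\frac1\pi\int_0^\pi\sin^pt\,dt .
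\]
C. K. Chui, X.-C. Shen, and L. Zhong \cite{CSZ93} showed that $1/A_n$ and $B_n$ are bounded when $\delta$ is small. J. Marzo and K. Seip \cite{MS09} proved that this happens precisely when $\delta<1/(2q)$. Their argument, based on Muckenhoupt weights, gives no values for the constants. We will prove the following exact form of their theorem.

\begin{theorem}\label{main}
If $0\le\delta\le1/(2q)$, then
\begin{align*}
\inf_nA_n=\lim_{n\to\infty}A_n&=\frac1{m_p}\sin^p\Big(\frac\pi{2q}-\pi\delta\Big),\\
\sup_nB_n=\lim_{n\to\infty}B_n&=\frac1{m_p}\cos^p\Big(\frac\pi{2q}-\pi\delta\Big).
\end{align*}
\end{theorem}

We will see that $B_n\le2/m_p$ for every $\delta<1/2$, so that only the lower constant degenerates. The next two theorems say how fast it does so.

\begin{theorem}\label{critical}
Set $e_2=2$, and $e_p=1$ for $p\ne2$. If $\delta=1/(2q)$, then
\[
\lim_{n\to\infty}(\log n)^pA_n=\frac{p-1}{m_p}\left(\frac{\pi^2}{2e_p\,p\sin(\pi/p)}\right)^p .
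\]
In particular, $A_n(2,1/4)\sim\pi^4/(32\log^2n)$.
\end{theorem}

\begin{theorem}\label{super}
If $1/(2q)<\delta<1/2$ and $n\ge2$, then, with constants depending only on $p$ and $\delta$,
\[
A_n^{-1/p}\asymp
\begin{cases}
n^{2\delta-1/q},&2\delta<1-1/q,\\
n^{2\delta-1/q}(\log n)^{1-1/q},&2\delta=1-1/q,\\
n^{4\delta-1},&2\delta>1-1/q.
\end{cases}
\]
\end{theorem}

In the range of Theorem~\ref{super} we determine only orders of magnitude. The leading constant of $A_n$ and the best upper constant there are left open.

The theorem of Marzo and Seip is the polynomial analogue of the Kadets $1/4$ theorem \cite{Kad64} and of its $L^p$ version \cite{LS97}. Theorem~\ref{main} gives the best constants in these results as well.

\begin{corollary}\label{PW}
Let $\lambda_j$ be real numbers with $|\lambda_j-j|\le\delta\le1/(2q)$ for $j\in\Z$. Every entire function $g$ of exponential type at most $\pi$ that belongs to $L^p(\R)$ satisfies
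\[
\sin^p\Big(\frac\pi{2q}-\pi\delta\Big)\int_\R|g|^p\le m_p\sum_{j\in\Z}|g(\lambda_j)|^p\le\cos^p\Big(\frac\pi{2q}-\pi\delta\Big)\int_\R|g|^p ,
\]
and neither constant can be improved for this class of sequences.
\end{corollary}

The earlier quantitative results on perturbed points that we know of concern $p=2$, where our constants are $1\pm\sin2\pi\delta$. Kadets's proof gives the bounds $1-\sin2\pi\delta$ and $(2-\cos\pi\delta+\sin\pi\delta)^2$, and A. Yu and A. Townsend \cite{YT} adapted it to polynomials. E. Abakumov, Yu. Belov, and M. Mironov \cite{ABM} showed that the lower bound is optimal and improved the upper one. P. Vellucci and G. Shaikh Samad \cite{VS} obtained the upper bound $1+\sin2\pi\delta$ when all displacements equal $\pm\delta$, and conjectured a logarithmic degeneration for periodic patterns at $\delta=1/4$. For $1/4\le\delta<1/2$, L. Chen, R. Lin, and H. Zhang \cite{CLZ} placed $A_n(2,\delta)^{-1/2}$ between multiples of $n^{4\delta-1}$ and $n^{4\delta-1}\log n$; the exponent had been conjectured by A. P. Austin and L. N. Trefethen \cite{AT17}. For $\delta=0$ and all $p$, D. S. Lubinsky \cite{Lub14} proved that the best constants for polynomials and for entire functions agree.

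Our proof of the first two theorems represents a real trigonometric polynomial by a positive measure on the plane of sinusoids. This measure is modeled on O. Hein\"avaara's tracial joint spectral measure of two Hermitian matrices \cite{Hei}. Z. Long \cite{Long} recently combined Hein\"avaara's measure with a nonnegative logarithmic determinant defect to find the norms of the shifted discrete Hilbert transforms. The unperturbed case of Theorem~\ref{main} belongs to the same circle of ideas, and we claim no novelty for it. The subharmonic functions needed there go back to S. K. Pichorides \cite{Pic72}, I. E. Verbitsky \cite{Ver80}, and M. Ess\'en \cite{Ess84}. The main new tool is the convexity inequality \eqref{convex}, which involves derivatives and thereby allows the points to move independently of one another. For Theorem~\ref{super}, we start from a Helson--Szeg\H{o} representation of the generating polynomial, as in \cite{MS09}.

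\section{Preliminaries}

We write $N=n+1$, $d=\pi\delta$, $\gamma=\pi/(2q)$, and $\sigma=\pi/(2p)$. Thus $\sigma=\gamma$ if $p\ge2$, and $\sigma=\pi/2-\gamma$ if $p\le2$. Norms of periodic functions are taken with respect to $dx/2\pi$. For $w=a+ib\ne0$, we define $\alpha=\alpha(w)\in[0,\pi/2]$ by $|a|=|w|\cos\alpha$, and we set
\[
\ell_w(\theta)=\re(we^{-i\theta})=a\cos\theta+b\sin\theta .
\]
The minimum and the maximum of $|\ell_w|$ on $[-d,d]$ are the $1$-Lipschitz functions
\[
D_-(w)=(|a|\cos d-|b|\sin d)_+=|w|(\cos(\alpha+d))_+,\qquad D_+(w)=|w|\cos((\alpha-d)_+).
\]

For a trigonometric polynomial $f$ of degree less than $N$, put
\[
f_j(\theta)=(-1)^jf\Big(\frac{j\pi+\theta}N\Big),\qquad
S_-(f)=\E_j\min_{[-d,d]}|f_j|^p,\qquad S_+(f)=\E_j\max_{[-d,d]}|f_j|^p,
\]
where $\E_j$ is the average over $j$ modulo $2N$. Suppose that $A\|f\|_p^p\le S_-(f)$ and $S_+(f)\le B\|f\|_p^p$ for all real $f$ of this kind. Applying this to $\re(e^{it}f)$ and averaging over $t$, we get
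\begin{equation}\label{complex}
A\|f\|_p^p\le\E_j|f_j(\theta_j)|^p\le B\|f\|_p^p\qquad(|\theta_j|\le d)
\end{equation}
for complex $f$. The choice $f(x)=e^{-inx}P(e^{2ix})$, $\theta_{j+N}=\theta_j$ then gives $A_n\ge A$ and $B_n\le B$. We may therefore work with real $f$.

A continuous function $G:\C\to\R$ will be called admissible if $|G(w)|\le C(|w|^s+|w|^t)$ for some $C,s,t>0$.

\begin{lemma}\label{measure}
Let $f$ be a real trigonometric polynomial of degree less than $N$. There is a positive measure $\mu$ on $\C\setminus\{0\}$, integrating all admissible functions, with the following properties.
\begin{itemize}
\item[(i)] $\int G\,d\mu\ge0$ for every admissible subharmonic function $G$.
\item[(ii)] If $\Phi:\R^2\to\R$ is continuous, positively homogeneous of degree $s>0$, and convex in its second variable, then for every real $\theta$,
\begin{equation}\label{convex}
\E_j\Phi\big(f_j(\theta),f_j'(\theta)\big)\le s(s+1)\int\Phi\big(\ell_w(\theta),\ell_w'(\theta)\big)\,d\mu(w).
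\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We first construct a distribution with similar properties. Set
\[
Q_w(x)=a\cos Nx+b\sin Nx-f(x),\qquad
W=\frac1{2\pi}\Delta\int_0^{2\pi}\log|Q_w(x)|\,\frac{dx}{2\pi},
\]
where $\Delta$ is the distributional Laplacian in $w$. We have $e^{iNx}Q_w(x)=R_w(e^{ix})$ for a polynomial $R_w$ of degree at most $2N$ with $R_w(0)=w/2$. If $|w|>\|f\|_\infty$, then $Q_w$ changes sign $2N$ times in a period, so all zeros of $R_w$ lie on $\T$.

For $0<\varepsilon\le1$, let $\zeta_j=\big(\frac{1-\varepsilon}{1+\varepsilon}\big)^{1/(2N)}e^{ij\pi/N}$. The average of the Poisson kernels of these $2N$ points is
\[
K_\varepsilon(x)=\big(\varepsilon\cos^2Nx+\varepsilon^{-1}\sin^2Nx\big)^{-1}.
\]
Since $\log|R_w|$ is subharmonic, the locally integrable function
\[
U_\varepsilon(w)=\int_0^{2\pi}\log|Q_w(x)|\,K_\varepsilon(x)\,\frac{dx}{2\pi}-\E_j\log|R_w(\zeta_j)|
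\]
is nonnegative. It vanishes for $|w|>\|f\|_\infty$, because $R_w$ then has no zeros in the open disc.

We apply $\Delta_\varepsilon=\varepsilon\partial_a^2+\varepsilon^{-1}\partial_b^2$ to $U_\varepsilon$. For fixed $x$, the function $\log|Q_w(x)|$ depends only on $a\cos Nx+b\sin Nx$, whence
\[
K_\varepsilon(x)\,\Delta_\varepsilon\log|Q_w(x)|=\Delta\log|Q_w(x)|.
\]
Next, $(1+\varepsilon)|R_w(\zeta_j)|=|a-a_j+i\varepsilon(b-b_j)|$ with real $a_j,b_j$. Here $a_j=b_j=0$ if $\varepsilon=1$, and $a_j+i\varepsilon b_j=f_j(iy)/\cosh y$ if $\varepsilon=\tanh y$. As $\Delta_\varepsilon\log|a+i\varepsilon b|$ is $2\pi$ times the unit mass at the origin, $W$ has compact support, and for all $\Phi\in C^\infty(\C)$,
\begin{equation}\label{green}
\langle W,\Phi\rangle=\E_j\Phi(a_j+ib_j)+\frac1{2\pi}\iint U_\varepsilon\,\Delta_\varepsilon\Phi\,da\,db .
\end{equation}
Taking $\varepsilon=1$, we find that
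\begin{equation}\label{W1}
\langle W,\Phi\rangle\ge\Phi(0)\quad\text{if $\Phi$ is smooth and subharmonic.}
\end{equation}
If instead $\partial_b^2\Phi\ge0$ and $c>0$, then $\Delta_\varepsilon(\Phi+cb^2)\ge0$ on $|w|\le\|f\|_\infty$ for small $\varepsilon$. Moreover, $(a_j,b_j)\to(f_j(0),f_j'(0))$ as $\varepsilon\to0$. Applying \eqref{green} to $\Phi+cb^2$, and letting first $\varepsilon$ and then $c$ tend to $0$, we obtain the case $\theta=0$ of
\begin{equation}\label{W2}
\langle W,\Phi\rangle\ge\E_j\Phi\big(e^{i\theta}(f_j(\theta)+if_j'(\theta))\big)
\end{equation}
for smooth $\Phi$ that are convex in the direction $ie^{i\theta}$. The general case follows, since replacing $f$ by $f(\cdot+\theta/N)$ replaces $Q_w(x)$ by $Q_{we^{i\theta}}(x+\theta/N)$.

We now pass to a positive measure, using the averaging operator of \cite{Hei},
\[
\mathcal HG(w)=\int_0^1G(tw)\,\frac{1-t}t\,dt .
\]
Let $g_\eta$ be the centered Gaussian density of variance $\eta$ on $\R$. Set $\Gamma_\eta(w)=g_\eta(a)g_\eta(b)$ and $W_\eta=W*\Gamma_\eta$, which is a Schwartz function. Let $\mu_\eta$ be the measure whose density with respect to area at $re^{i\varphi}$ is
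\[
r^{-2}\int_r^\infty(t-r)W_\eta(te^{i\varphi})\,dt .
\]
For $\varphi=0$, this integral is the value of $W$ on $g_\eta(b)\int(t-r)_+g_\eta(a-t)\,dt$, a nonnegative function that is convex in $a$. It is therefore nonnegative by \eqref{W2}. The same argument applies in every direction, so $\mu_\eta\ge0$. Integration in polar coordinates gives
\[
\int G\,d\mu_\eta=\langle W,(\mathcal HG)*\Gamma_\eta\rangle
\]
for admissible $G$. If $G$ is subharmonic, then so is $\mathcal HG$, and by \eqref{W1} the right-hand side is at least $((\mathcal HG)*\Gamma_\eta)(0)\ge\mathcal HG(0)=0$. If $G$ is homogeneous of degree $s$, then $\mathcal HG=G/(s(s+1))$. Convolution with $\Gamma_\eta$ preserves convexity in a given direction, and $e^{-i\theta}w=\ell_w(\theta)+i\ell_w'(\theta)$. Hence \eqref{W2} gives \eqref{convex} for $\mu_\eta$, with an error that tends to $0$ with $\eta$.

Applied to $\Phi(a,b)=-|a|^s$ with $\theta=0$ and $\theta=\pi/2$, this shows that $\int|w|^sd\mu_\eta$ stays bounded as $\eta\to0$, for every $s>0$. Along a sequence $\eta\to0$, the measures $\mu_\eta$ thus converge vaguely on $\C\setminus\{0\}$ to a measure $\mu$. The same moment bounds control the tails at $0$ and $\infty$, so the integrals of all admissible functions converge.
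\end{proof}

From now on, $\nu=p(p+1)\mu$. Taking $\Phi=\pm|a|^s$ in \eqref{convex}, and then averaging over $0\le\theta\le\pi$, we get
\begin{equation}\label{moments}
\E_j|f_j(\theta)|^s=s(s+1)\int|\ell_w(\theta)|^sd\mu,\qquad
\|f\|_s^s=s(s+1)m_s\int|w|^sd\mu .
\end{equation}
The next lemma is the inequality of Verbitsky and Ess\'en for the measure $\nu$. We include a short proof.

\begin{lemma}\label{essen}
Both $\|a\|_{L^p(\nu)}$ and $\|b\|_{L^p(\nu)}$ lie between $\sin\gamma\,\|w\|_{L^p(\nu)}$ and $\cos\gamma\,\|w\|_{L^p(\nu)}$.
\end{lemma}

\begin{proof}
For $0<\alpha<\min(\pi/2,\pi/p)$, regard $u_1=\cos^p\alpha-\cos^p\sigma$ and $u_2=\sin^p\sigma-\sin^p\alpha$ as functions of $y=\cos p\alpha$. They vanish at $y=0$ and have positive derivatives. The logarithmic derivatives of $du_1/dy$ and $du_2/dy$ with respect to $\alpha$ are
\[
\cot\alpha-(p-1)\tan\alpha-p\cot p\alpha\quad\text{and}\quad(p-1)\cot\alpha-\tan\alpha-p\cot p\alpha .
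\]
Now $-p\cot p\alpha$ is convex and increasing in $p\in(0,\pi/\alpha)$. The first expression vanishes for $p=1$ and $p=2$, and the second for $p=2$. Both are therefore nonpositive for $1<p\le2$ and nonnegative for $p\ge2$. Thus $u_1,u_2$ are convex in $y$ in the first case and concave in the second. Comparison with the tangents at $y=0$ gives $c_1,c_2>0$ such that, for $0\le\alpha\le\pi/2$,
\[
u_i\ge c_i\cos p\alpha\quad(p\le2),\qquad -u_i\ge-c_i\cos(\min(p\alpha,\pi))\quad(p>2).
\]
For $\alpha>\pi/p$ we used that $u_i$ decreases in $\alpha$. As functions $g$ of $\arg w$, the right-hand sides satisfy $g''+p^2g\ge0$ in the sense of distributions, so $|w|^pg$ is subharmonic. Lemma~\ref{measure}(i) now gives two of the four inequalities. The other two follow on replacing $w$ by $iw$ in the test functions.
\end{proof}

The upper constant requires one more elementary estimate.

\begin{lemma}\label{tangent}
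Let $0<d\le\gamma$ and $\Psi(\alpha)=\cos^p((\alpha-d)_+)+(-\cos(\alpha+d))_+^p$. There is a $\kappa\ge0$ such that
\[
\Psi(\alpha)\le\cos^p(\gamma-d)+\kappa(\cos^p\alpha-\cos^p\gamma),\qquad0\le\alpha\le\pi/2 .
\]
\end{lemma}

\begin{proof}
Set $R=\Psi'/(\cos^p)'$, $\kappa=R(\gamma)$, and $E=\Psi-\kappa\cos^p$. Since $d\le\gamma\le\pi/2-d$, the claim is that $E\le E(\gamma)$. We have $R=0$ on $(0,d]$, while on $[d,\pi/2-d]$ the function
\[
R(\alpha)=(\cos d+\sin d\tan\alpha)^{p-1}(\cos d-\sin d\cot\alpha)
\]
is nonnegative and increasing. So $\kappa\ge0$, and $E'=(R-\kappa)(\cos^p)'$ shows that $E\le E(\gamma)$ on $[0,\pi/2-d]$. For $\pi/2-d\le\alpha<\pi/2$, put $x=\cot\alpha\cot d\in(0,1]$ and $k=\tan^2d\le1$. Then
\begin{equation}\label{R}
R(\alpha)=x^{1-p}\big[(1+x)^{p-1}(1-kx)-(1-x)^{p-1}(1+kx)\big]\cos^pd .
\end{equation}

If $p\ge2$, then $(1-x)^{p-2}\le(1+x)^{p-2}$ gives
\[
R(\alpha)\ge2(1-k)(1+1/x)^{p-2}\cos^pd\ge2^{p-1}(1-k)\cos^pd=R(\pi/2-d)\ge\kappa .
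\]
Thus $E$ is nonincreasing on $[\pi/2-d,\pi/2]$, and we are done.

Let $p<2$. By the convexity of $\sin^2$ on $[0,\pi/4]$, we have $\sin^2\gamma\le1/q$, and so $k\le1/(q-1)=p-1$. The bracket in \eqref{R} equals
\[
2\sum_{m\ \mathrm{odd}}\left[\binom{p-1}m-k\binom{p-1}{m-1}\right]x^m ,
\]
and all coefficients are nonnegative. Hence $R$ decreases in $\alpha$ on $[\pi/2-d,\pi/2)$, and the maximum of $E$ on $[\pi/2-d,\pi/2]$ is attained at an endpoint. It remains to compare $E(\pi/2)=2\sin^pd$ with $E(\gamma)=\cos^{p-1}(\gamma-d)\sin d/\sin\gamma$. Since $\sin d\le\sin\gamma\cos(\gamma-d)$,
\[
E(\pi/2)/E(\gamma)\le2\sin^p\gamma\le2q^{-p/2}\le1 .
\]
The last step holds because $p\log q=q\log q/(q-1)$ increases with $q\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{main}: The inequalities}

For a real function $u\in C^1[-d,d]$, set
\[
V_\pm(u)=\frac12\Big(u(-d)+u(d)\pm\int_{-d}^d|u'(\theta)|\,d\theta\Big).
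\]
Then $V_-(u)\le\min u\le\max u\le V_+(u)$. If $\chi\in C^1[-d,d]$ is positive, then
\[
\big|(|\chi f_j|^p)'\big|=p|\chi f_j|^{p-1}|\chi'f_j+\chi f_j'|
\]
is, for each $\theta$, a function of $(f_j(\theta),f_j'(\theta))$ to which \eqref{convex} applies with $s=p$. We integrate \eqref{convex} over $\theta$ and use \eqref{moments} at the endpoints. This gives
\begin{equation}\label{V}
\E_jV_-(|\chi f_j|^p)\ge\int V_-(|\chi\ell_w|^p)\,d\nu,\qquad
\E_jV_+(|\chi f_j|^p)\le\int V_+(|\chi\ell_w|^p)\,d\nu .
\end{equation}

For the lower bound, take $\chi(\theta)=\cos d/\cos\theta\le1$. Then $|\chi\ell_w|^p=|a+b\tan\theta|^p\cos^pd$ is a convex function of $\tan\theta$. Hence $V_-(|\chi\ell_w|^p)$ equals its minimum $D_-(w)^p$, and
\begin{equation}\label{lower}
S_-(f)\ge\int D_-^p\,d\nu .
\end{equation}
By Minkowski's inequality and Lemma~\ref{essen},
\[
\|D_-\|_{L^p(\nu)}\ge\cos d\,\|a\|_{L^p(\nu)}-\sin d\,\|b\|_{L^p(\nu)}\ge\sin(\gamma-d)\,\|w\|_{L^p(\nu)} .
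\]
Since $\int|w|^pd\nu=\|f\|_p^p/m_p$, we get $A_n\ge\sin^p(\gamma-d)/m_p$ for $d\le\gamma$.

For the upper bound, take $\chi=1$. For every $d<\pi/2$ we have $V_+(|\ell_w|^p)\le2|w|^p$, whence $B_n\le2/m_p$. Now let $0<d\le\gamma$. If $\alpha\le\pi/2-d$, then $|\ell_w|$ is either monotone on $[-d,d]$ or first increases and then decreases, so $V_+(|\ell_w|^p)=D_+(w)^p$. If $\alpha>\pi/2-d$, then $|\ell_w|$ decreases to $0$ and then increases, so $V_+(|\ell_w|^p)=|\ell_w(d)|^p+|\ell_w(-d)|^p$. In both cases $V_+(|\ell_w|^p)=|w|^p\Psi(\alpha)$. By \eqref{V} and Lemma~\ref{tangent},
\[
S_+(f)\le\cos^p(\gamma-d)\int|w|^pd\nu+\kappa\int\big(|a|^p-|w|^p\cos^p\gamma\big)\,d\nu .
\]
The last integral is nonpositive by Lemma~\ref{essen}. Therefore $B_n\le\cos^p(\gamma-d)/m_p$. The case $d=0$ follows by letting $d\to0$.

\section{Proof of Theorem~\ref{main}: Sharpness}

We test \eqref{MZ} on slowly modulated sinusoids.

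\begin{lemma}\label{test}
If $h\ne0$ is an odd holomorphic polynomial of degree $m=o(N)$, then, uniformly in $h$,
\[
(m_pA_n)^{1/p}\le\frac{\|D_-(h)\|_p}{\|h\|_p}+O\Big(\frac mN\Big),\qquad
(m_pB_n)^{1/p}\ge\frac{\|D_+(h)\|_p}{\|h\|_p}-O\Big(\frac mN\Big).
\]
\end{lemma}

\begin{proof}
Since $h$ is odd, $f(x)=\re(h(e^{ix})e^{-iNx})$ has the form $e^{-inx}P(e^{2ix})$ with $\deg P\le n$. Placing each $z_{nj}$ where $|P|$ is smallest, or largest, we see that $A_n\|f\|_p^p\le S_-(f)$ and $S_+(f)\le B_n\|f\|_p^p$.

Replace $h(e^{ix})$ by the constant $h(e^{ij\pi/N})$ on each interval $|x-j\pi/N|<\pi/(2N)$, and change $f$ accordingly. For the new functions, $\|f\|_p^p=m_p\|h\|_p^p$ and $S_\pm(f)=\|D_\pm(h)\|_p^p$ exactly. The change on each interval is at most the integral of $|h'|$ over it. By the inequalities of H\"older and Bernstein, each of $\|f\|_p$, $\|h\|_p$, $S_\pm(f)^{1/p}$, and $\|D_\pm(h)\|_p$ changes by at most $\pi\|h'\|_p/N\le\pi m\|h\|_p/N$.
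\end{proof}

Letting $n\to\infty$ with $h$ fixed, we get
\[
\limsup_nm_pA_n\le\frac{\|D_-(h)\|_p^p}{\|h\|_p^p},\qquad\liminf_nm_pB_n\ge\frac{\|D_+(h)\|_p^p}{\|h\|_p^p}.
\]
By approximation, these bounds hold for every odd $h\ne0$ in $H^p$. We apply them to $h_s(z)=z(1-z^2)^{-s}$ and to $ih_s$. As $s\uparrow1/p$, the probability measures $|h_s|^pdx/\int|h_s|^pdx$ concentrate at $z=\pm1$, and $\alpha(h_s)\to\sigma$ in probability. So for one of the two choices $\alpha\to\pi/2-\gamma$, and $D_-(h)/|h|\to\sin(\gamma-d)$. For the other, $\alpha\to\gamma$ and $D_+(h)/|h|\to\cos(\gamma-d)$. This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{PW}]
If $\widehat g\in C_c^\infty(-\pi,\pi)$, then $\sum_kg(x+2Nk)$ is a trigonometric polynomial of degree less than $N$ in the variable $\pi x/N$. Apply \eqref{complex} with $\theta_j=\pi(\lambda_j-j)$, $-N\le j<N$, and let $N\to\infty$. This proves both inequalities on a dense subspace. The upper one extends by Fatou's lemma, and then the lower one by continuity.

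Conversely, suppose $A\int|g|^p\le\sum|g(\lambda_j)|^p\le B\int|g|^p$ for all $g$ and $(\lambda_j)$ in question. Take $\lambda_{j+N}=\lambda_j+N$ and $g(x)=e^{-i\pi nx/N}P(e^{2\pi ix/N})\psi(\varepsilon x)$, where $\deg P\le n$ and $0\ne\widehat\psi\in C_c^\infty(\R)$. Multiplying by $\varepsilon$ and letting $\varepsilon\to0$ gives $A\le A_n$ and $B\ge B_n$ for every $n$.
\end{proof}

\section{Proof of Theorem~\ref{critical}: The lower estimate}

In this section and the next, $d=\gamma$ and
\[
L=\log N,\qquad\tau=\frac\pi{2L},\qquad\Lambda=(p-1)\Big(\frac\pi{p\sin(\pi/p)}\Big)^p .
\]
The theorem asserts that $m_pA_n\sim\Lambda(\tau/e_p)^p$. We will estimate the integral in \eqref{lower} by means of a subharmonic function that is nearly homogeneous.

Fix $0<c<\Lambda/e_p^p$. The solution of $y'=c+(p-1)y^{p'}$, $y(0)=0$, is increasing and exists up to the time
\[
T=\int_0^\infty\frac{dy}{c+(p-1)y^{p'}}=(\Lambda/c)^{1/p}>e_p .
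\]
Choose $\eta>0$ with $e_p(1+2\eta)<T$, and set $J_\eta=[-\eta,1+\eta]$. By translating, reflecting, and extending pieces of $y$, we obtain smooth positive functions $y_+,y_-$ on $\R$, with compactly supported derivatives, such that
\begin{equation}\label{riccati}
\pm y_\pm'-(p-1)y_\pm^{p'}=c\quad\text{on }J_\eta .
\end{equation}
When $p=2$, there is room for two disjoint pieces, and we arrange that $\inf y_+>\sup y_-$.

We use the variables $r=|w|$, $t=p\log r/L$, and $\beta=\pi/2-\alpha$, and define
\begin{align*}
H_+&=\tau^{p-1}y_+(t)\cos p\alpha-\tau^py_+'(t)\frac\alpha\sigma\sin p\alpha,\\
H_-&=-\tau^{p-1}y_-(t)\cos p\beta+\tau^py_-'(t)\frac\beta\sigma\sin p\beta .
\end{align*}
Off the axes, $\Delta(r^pH)=r^{p-2}\mathcal LH$, where $\mathcal L=(p+\frac\tau\sigma\partial_t)^2+\partial_\alpha^2$. The identity $(\partial_\alpha^2+p^2)(\alpha\sin p\alpha)=2p\cos p\alpha$ gives $\mathcal LH_\pm=O(\tau^{p+1})$ uniformly. Note also that $H_+$ is smooth across the real axis and $H_-$ across the imaginary axis. We now choose $H$ so that
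\[
G=r^p(H+C\tau^{p+1})
\]
is subharmonic for a suitable constant $C$ and all large $N$. The origin is a removable singularity, and $G$ will be admissible.

If $p<2$, let $H=H_+$. At $\alpha=\pi/2$ we have $\partial_\alpha H_+=-p\tau^{p-1}y_+\sin(p\pi/2)+O(\tau^p)<0$. The corner along the imaginary axis therefore contributes positively to $\Delta G$.

If $p>2$, fix $\beta_0<\pi/2$ with $\pi<p\beta_0<3\pi/2$, and let $H$ be $H_-$ with $\beta$ replaced by $\min(\beta,\beta_0)$. At $\beta_0$ we have $\partial_\beta H_-<0$, so this corner also contributes positively. For $\beta>\beta_0$, we have $\mathcal LH=-p^2\tau^{p-1}y_-\cos p\beta_0+O(\tau^p)>0$.

If $p=2$, let $H=\max(H_+,H_-)$. Since $\inf y_+>\sup y_-$, we have $H=H_+$ near the real axis and $H=H_-$ near the imaginary axis. Elsewhere $G$ is the maximum of two subharmonic functions.

We next compare $G$ with $D_-^p$. Put $\varepsilon=\beta-\gamma$, so that $D_-(w)=r(\sin\varepsilon)_+$. We have $\alpha=\sigma-\varepsilon$ for $p\le2$ and $\beta=\sigma+\varepsilon$ for $p\ge2$. Whenever $H_\pm$ is used, it therefore satisfies
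\[
H_\pm=\tau^{p-1}y_\pm\sin p\varepsilon\mp\tau^py_\pm'+O(\tau^p|\varepsilon|).
\]
Write $\varepsilon=\tau\xi$ and $X=\tau^{-p}\big((\sin\varepsilon)_+^p-H\big)$. There are $c_1,C_1>0$, independent of $N$ and $t$, such that
\[
X\ge c_1\xi^p-C_1\xi-C_1\quad(\xi\ge0),\qquad X\ge c_1|\xi|-C_1\quad(\xi\le0).
\]
In the second bound we used $p\varepsilon\ge-p\gamma\ge-\pi/2$. Thus $X\ge c$ when $|\xi|$ exceeds a fixed constant. For bounded $\xi$, Young's inequality gives
\[
\tau^{-p}\big((\sin\varepsilon)_+^p-H_\pm\big)=\xi_+^p-py_\pm\xi\pm y_\pm'+o(1)\ge\pm y_\pm'-(p-1)y_\pm^{p'}+o(1).
\]
By \eqref{riccati}, $X\ge c-o(1)$ uniformly for $t\in J_\eta$, and $X$ is uniformly bounded from below for all $t$. Now \eqref{lower} and Lemma~\ref{measure}(i) yield
\begin{equation}\label{almost}
\tau^{-p}S_-(f)\ge\tau^{-p}\int(D_-^p-G)\,d\nu\ge(c-o(1))\int r^pd\nu-C_2\int_{t\notin J_\eta}r^pd\nu .
\end{equation}

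Normalize $f$ by $\|f\|_p=1$. By \eqref{moments}, $\E_j|f_j(\theta)|^p\le\int r^pd\nu=1/m_p$ for all $\theta$. Hence $\|f\|_{2p}^{2p}\le\|f\|_\infty^p\le2N/m_p$, and also $\|f\|_{p/2}\le1$. Since $r^p=N^t$, another use of \eqref{moments} gives
\[
\int_{t\notin J_\eta}r^pd\nu\le N^{-\eta/2}\int r^{p/2}d\nu+N^{-1-\eta}\int r^{2p}d\nu=O(N^{-\eta/2}).
\]
So \eqref{almost} implies $\liminf\tau^{-p}m_pA_n\ge c$. It remains to let $c\uparrow\Lambda/e_p^p$.

\section{Proof of Theorem~\ref{critical}: The upper estimate}

Let $J=[0,1]$ if $p\ne2$ and $J=[-1,1]$ if $p=2$, so that $|J|=e_p$. We use E. Schmidt's sharp form of the Wirtinger inequality \cite{Sch40}: the infimum of $\int_J|\phi'|^p/\int_J|\phi|^p$, over nonzero real $\phi\in W^{1,p}(J)$ vanishing at a prescribed endpoint, is $\Lambda/|J|^p$. By density, the infimum over polynomials is the same. Fix a real polynomial $\phi\ne0$ with $\phi(1)=0$ if $p\le2$, and $\phi(0)=0$ if $p>2$. It suffices to prove that
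\begin{equation}\label{goal}
(m_pA_n)^{1/p}\le(1+o(1))\,\tau\,\|\phi'\|_{L^p(J)}/\|\phi\|_{L^p(J)} .
\end{equation}

Set $M=N/L^4$ and $\rho=1-1/M$. Define $h=h_0\,\phi(Z)$, where
\[
Z(z)=\frac1{\log M}\log\frac{1+\rho z^2}{1-\rho z^2},\qquad
h_0(z)=\begin{cases}
z(1-\rho z^2)^{-1/p},&p<2,\\
z(1-\rho^2z^4)^{-1/2},&p=2,\\
iz(1-\rho z^2)^{-1/p},&p>2.
\end{cases}
\]
The function $h$ is odd, and it is holomorphic and $O(M)$ for $|z|\le1+1/(4M)$. Its Taylor polynomial of order $\lfloor N/L^2\rfloor$ thus approximates it on $\T$ within $O(M^2e^{-L^2/5})$. Since $\|h\|_p\to\infty$, as we will see, Lemma~\ref{test} applies to $h$ with an error $O(L^{-2})$.

By symmetry, we need only consider $z=e^{ix}$ with $0<x<\pi/2$. Here $t=\re Z$ is bounded and $|\im Z|\le\pi/(2\log M)=(1+o(1))\tau$. Taylor's formula and the Lipschitz property of $D_-$ give
\begin{equation}\label{taylor}
D_-(h)\le|\phi(t)|D_-(h_0)+|h_0|\big(\tau|\phi'(t)|+o(\tau)\big).
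\end{equation}
When $x\to0$ and $Mx\to\infty$, the product $x|h_0|^p$ tends to a positive constant, and $t\log M=\log(1/x)+O(1)$. For $p=2$, the substitution $x\mapsto\pi/2-x$ preserves $|h_0|$ and changes the sign of $t$. It follows that $\|h_0\|_p^p\asymp L$, and that the distribution of $t$ under $|h_0|^pdx/\int|h_0|^pdx$ tends to the uniform distribution on $J$. In particular,
\[
\|h\|_p^p\sim\frac{\|h_0\|_p^p}{|J|}\int_J|\phi|^p,\qquad\|h_0\phi'(t)\|_p^p\sim\frac{\|h_0\|_p^p}{|J|}\int_J|\phi'|^p .
\]
So \eqref{goal} follows from \eqref{taylor} once we show that
\begin{equation}\label{ends}
\|\phi(t)D_-(h_0)\|_p=O(1/L).
\end{equation}
Recall that $D_-$ vanishes where $\alpha\ge\pi/2-\gamma$.

If $p>2$, then $|\arg(1-\rho z^2)^{-1/p}|\le\gamma$, so that $D_-(h_0)\le x|h_0|$. Moreover, $|h_0|^p\le C/x$ and $|\phi(t)|\le C|t|\le C|\log\tan x|/L$. This proves \eqref{ends}.

If $p\le2$, write $\arg(1-\rho z^2)=x-\pi/2+\omega$, where $|\omega|\le C/(1+Mx)$. Then $\arg h_0+\omega/p$ equals $\sigma+x/p'$ for $p<2$, and $\pi/4+(x-\arg(1+\rho z^2))/2$ for $p=2$. In both cases it lies in $[\pi/2-\gamma,\pi/2]$. Hence
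\[
D_-(h_0)\le\frac{C|h_0|}{1+Mx},\qquad|\phi(t)|\le C|1-t|\le\frac{C\log(2+Mx)}L .
\]
For $x\le\pi/4$ we have $|h_0|^p\le CM/(1+Mx)$, so this range contributes $O(L^{-p})$ to $\|\phi(t)D_-(h_0)\|_p^p$. The remaining range contributes $O(LM^{-p})$. This proves \eqref{ends} and Theorem~\ref{critical}.

\section{Proof of Theorem~\ref{super}}

Implied constants now depend on $p$ and $\delta$. For $M\ge2$, set
\[
E_s(M)=\Big(1+\int_1^My^{2\delta s-2}dy\Big)^{1/s}.
\]
This is comparable to $1$, $(\log M)^{1/s}$, or $M^{2\delta-1/s}$, according as $2\delta$ is less than, equal to, or greater than $1/s$. We must prove that $A_n^{-1/p}\asymp E_p(N)E_{p'}(N)$.

Write $z_j=e^{2\pi i(j+\delta_j)/N}$ with $|\delta_j|\le\delta$, and let $I_j$ be the interval of length $2\pi/N$ centered at $2\pi j/N$. We identify intervals with arcs of $\T$. Put $\rho=1-1/N$ and
\[
F(z)=\prod_{j=0}^n(1-\overline{z_j}z),\qquad u(z)=|F(\rho z)|\quad(z\in\T).
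\]
The points $z_j$ are separated by a constant times $1/N$, and $|\rho z-z_j|^2=N^{-2}+\rho|z-z_j|^2$. Comparing the products factor by factor, we get
\begin{equation}\label{F}
|F(z)|\asymp u(z)\,N\min_j|z-z_j|\quad(z\in\T),\qquad|F'(z_j)|\asymp Nu(z_j).
\end{equation}
For $|\zeta|=\rho$, let $k(t)=\log|1-\zeta e^{-it}|$. Then $\sum_jk(2\pi j/N)=\log|1-\zeta^N|=O(1)$ and $\int_0^{2\pi}|k''|=O(N)$. By the mean value theorem,
\begin{equation}\label{HS}
\log|F(\zeta)|=\sum_j\delta_j\int_{I_j}k'(t)\,dt+O(1)=2\delta\log|\Omega(\zeta)|+O(1),
\end{equation}
where
\[
\Omega(\zeta)=\exp\Big(\frac i{4\delta}\sum_j\delta_j\int_{I_j}\frac{e^{it}+\zeta}{e^{it}-\zeta}\,dt\Big)
\]
satisfies $|\arg\Omega|\le\pi/2$ in the unit disc. By the Schwarz--Pick lemma, $|\Omega'/\Omega|\le2/(1-|\zeta|^2)$. In particular, $u\asymp u(z_j)$ on $I_j$.

Let $I$ be an arc with midpoint $z_I$ and $2\pi/N\le|I|\le2\pi$. Set $\zeta_I=(1-|I|/2\pi)z_I$ and $Y(z)=|\Omega(\rho z)/\Omega(\rho\zeta_I)|$. The bound for $\Omega'/\Omega$ gives $Y\lesssim N|I|$ on $I$. We also have Kolmogorov's estimate $|\{z\in I:Y>y\}|\lesssim|I|/y$. Indeed, the harmonic function
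\[
\re\frac{\Omega(\rho z)}{\Omega(\rho z)+y|\Omega(\rho\zeta_I)|}
\]
is nonnegative, at least $1/2$ where $Y>y$, and at most $1/y$ at $\zeta_I$. The same estimates hold for $1/Y$. Integrating the distribution functions, we obtain
\begin{equation}\label{Ap}
\Big(\frac1{|I|}\int_Iu^p\Big)^{1/p}\Big(\frac1{|I|}\int_Iu^{-p'}\Big)^{1/p'}\lesssim E_p(N|I|)E_{p'}(N|I|).
\end{equation}

Given $P$ of degree at most $n$, let $g=|P(z_j)|$ on $I_j$. The Lagrange formula and \eqref{F} give
\[
|P(z)|\lesssim u(z)\int_\T\frac{g(\zeta)\,|d\zeta|}{u(\zeta)(1/N+|z-\zeta|)}
\lesssim\sum_{1\le2^m\le N}2^mu(z)\int_{|\arg(\zeta\overline z)|\le2^{-m}\pi}\frac{g(\zeta)}{u(\zeta)}\,|d\zeta| .
\]
To estimate the $m$th term, divide $\T$ into $2^m$ equal arcs. Apply H\"older's inequality and \eqref{Ap} on the union of each arc with its neighbors. The $L^p$ norm of this term is then at most a constant times $E_p(2^{1-m}N)E_{p'}(2^{1-m}N)\|g\|_p$. Both factors are increasing functions of their argument, and one of them is $E_q(M)\asymp M^{2\delta-1/q}$, with $2\delta>1/q$. The sum over $m$ is therefore dominated by a geometric series, and $A_n^{-1/p}\lesssim E_p(N)E_{p'}(N)$.

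For the converse, we may assume that $N$ is large. We use essentially the configuration of \cite{MS09}: $\delta_j=\delta$ for $0\le j<N/2$, and $\delta_j=-\delta$ otherwise. The sum in \eqref{HS} telescopes, and
\[
u(z)\asymp\left(\frac{|1+z|+1/N}{|1-z|+1/N}\right)^{2\delta}.
\]
With sums taken over those $j$ for which $|z_j+1|\le1/2$, set
\[
P(z)=\frac{F(z)}N\sum_j\frac{u(z_j)^{-p'}}{z-z_j},\qquad\Sigma=\frac1N\sum_ju(z_j)^{-p'}\asymp E_{p'}(N)^{p'} .
\]
Then $\deg P\le n$, and $N^{-1}\sum_{j=0}^n|P(z_j)|^p\asymp\Sigma$ by \eqref{F}. If $|z-1|\le1/2$, then $\re(z-z_j)^{-1}\ge1/3$ for each $j$ in the sum, so that $|P(z)|\ge|F(z)|\Sigma/3$. Using \eqref{F} once more, we get $\|P\|_p\gtrsim E_p(N)\Sigma$. Consequently,
\[
A_n^{-1/p}\gtrsim E_p(N)\,\Sigma^{1/p'}\asymp E_p(N)E_{p'}(N).
\]

\end{document}
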